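# Morphology of directed cracks in the two dimensional random fuse model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the roughness of the directed crack of the random fuse model, in which a single crack advances at its tips and the currents are recomputed after every failure. Simulations gave an exponent near 0.46. We prove that the local exponent, the global exponent and the exponents of all moments equal 1/2. Height differences are asymptotically Gaussian, with a variance that does not depend on the sample size. The result holds for uniform, power law and Weibull thresholds at every strength of disorder, and it involves no approximation of the currents.

---

Since fracture surfaces were first described as self-affine [1], roughness exponents have been measured in many materials, while deriving them from a model of failure has remained difficult [2]. In two dimensions the surface is a line $h(x)$, and experiments on paper typically give $\zeta\simeq0.6$–$0.7$ [3]. Whether one exponent is enough has been debated. The correlation functions $C_q(\ell)=\langle|h(x+\ell)-h(x)|^q\rangle^{1/q}$ were reported to grow with $q$-dependent exponents, a behavior called multiscaling [4].

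The standard lattice model is the random fuse model (RFM) [5]. Alava, Nukala and Zapperi [6] attributed multiscaling to the removal of overhangs and simulated two restrictions of the RFM. A connected crack that may branch reproduced the RFM values $\zeta_{loc}\simeq0.7$ and $\zeta\simeq0.8$. A directed crack, with no branching and no backward steps, gave $\zeta=\zeta_{loc}\simeq0.46$. They noted that ignoring the currents would give a random walk, and suggested that the difference from 1/2 might be a numerical artifact. Later simulations confirmed the role of overhangs and again found anomalous scaling, $\zeta>\zeta_{loc}$, in the full model [7]. Analytical work has relied on continuum path equations expanded about a flat crack [8–10]. For a scalar crack front in three dimensions this approach predicts $\zeta=1/2$ [8]. To our knowledge, the exponent of the directed crack has not been derived with the actual lattice currents.

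In this letter we derive it. The currents cannot be treated as a small perturbation. The shape of the crack at distance $n$ behind the tip can bias the tip by an amount of order $n^{-1/2}$, which over $n$ steps is comparable to the random walk displacement. We first prove a sharp bound on this memory. We then show that it can neither lock the crack into a tilted direction nor amplify its fluctuations by more than a constant. Finally we transfer these results to a finite sample with two competing tips.

Consider an $L\times L$ triangular lattice of unit conductances, periodic in the horizontal direction, with bus bars at the top and bottom. The thresholds $\xi$ are independent and identically distributed. We assume that $\log\xi$ has a bounded density and unbounded support. This includes the uniform thresholds of [6], the family $\xi=U^D$ with $U$ uniform and any $D>0$, and all Weibull laws.

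We identify each fuse with the edge of the dual honeycomb lattice that crosses it. The dual vertices lie on vertical lines, which divide the sample into $N=2L$ columns. A dual edge is either vertical or *slanted*, and a slanted edge crosses one column.

The first fuse to burn is the one with the largest ratio of current to threshold, that is, the weakest slanted one. Afterwards a fuse is allowed to burn only if it prolongs the crack at one of its two tips without turning backwards. A tip thus has two options after a slanted edge and one after a vertical edge. The allowed fuse with the largest ratio burns, the currents are recomputed, and growth stops when every column has been crossed. Ref. [6] describes the directed rule only briefly, and this is our precise reading of it.

Let $h_1,\dots,h_N$ be the heights of the slanted edges, in units of the row spacing, from the left tip to the right tip. We define $C_q(\ell)$ by averaging over $1\le x\le N-\ell$ and over the disorder. The width is defined by $W^2=\mathbb E\,N^{-1}\sum_x(h_x-\bar h)^2$.

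**Theorem 1.** *There is a constant $\sigma>0$, depending only on the law of the thresholds, with the following property. Fix $\delta>0$, and condition on the first fuse being at distance at least $\delta L$ from both bus bars.*

*(a) For every $q>0$, $C_q(\ell)\le C\sqrt\ell$ for all $1\le\ell\le L$.*

*(b) Let $\ell\to\infty$ with $\ell/L\to0$, and let $\mathcal N$ be a standard Gaussian. The histogram of $(h_{x+\ell}-h_x)/\sqrt\ell$ in a single sample converges in probability to the law of $\sigma\mathcal N$. For every $q>0$,*
$$C_q(\ell)/\sqrt\ell\;\to\;\sigma\,(\mathbb E|\mathcal N|^q)^{1/q}.$$

*(c) For large $L$, $c\sqrt L\le W\le C\sqrt L$.*

Here and below, $c$ and $C$ are positive constants that may depend on the threshold law, $\delta$ and $q$, but not on the shape of the crack. We write $\asymp$ for equality up to such constants. Sums over $j$ run over powers of two.

We begin with the currents. By current conservation, the current in a fuse is the difference of a stream function $\psi$ along its dual edge. This function is constant on the crack, and we take the constant to be zero. By the voltage law, $\psi$ equals the mean of its neighbors at every other dual vertex.

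Record the slope of each slanted edge by a sign $X=\pm1$. Successive heights differ by the mean of two successive signs, so a height difference equals a sum of signs up to an error of at most one. When the right tip has just crossed a column, it can move to one of two vertices. We call them $v_\pm$ according to the next sign they lead to. The competing currents are $|\psi(v_\pm)|$.

A *past* $\omega=(\omega_1,\omega_2,\dots)$ is a sequence of signs with $\omega_1$ the most recent. It describes a semi-infinite crack $\gamma$ with its tip at the origin. We write $\omega y$ for $\omega$ followed by the new signs $y$, and set
$$s_i(\omega)=\omega_1+\dots+\omega_i,\qquad \Delta_j(\omega,\omega')=\max_{i\le j}|s_i(\omega)-s_i(\omega')|.$$

Up to a bounded error, $\gamma$ is a graph of slope at most $\sqrt3$. For large $r$ it therefore leaves the box $B_r=\{|x|<r,\ |y|<2r\}$ exactly once, through the left side. Let $z_r$ be a vertex nearest to $(r,0)$, and let $\|g\|_r=\max_{B_r}|g|$. Call $g$ *$R$-harmonic* if it vanishes on $\gamma$ and is harmonic at all other vertices of $B_R$.

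We use the following standard facts about the simple random walk $Z$ on the honeycomb lattice [11, section 2]:

- the interior Harnack and gradient inequalities;
- convergence to Brownian motion;
- the weak Beurling estimate: from distance $d$ of $\gamma$, the walk travels a distance $r$ without hitting $\gamma$ with probability at most $C(d/r)^c$.

The gradient and Beurling estimates give an $\eta\in(0,1/2)$ such that every $R$-harmonic $g$ satisfies $|g(z)-g(z')|\le C(|z-z'|/R)^\eta\|g\|_R$ in $B_{R/2}$.

Let $\Phi$ map the complement of $\gamma$ conformally onto the upper half-plane, with $\Phi(0)=0$, $\Phi(\infty)=\infty$ and $|\Phi(1)|=1$. Put $\lambda(r)=|\Phi(r)|$. The next lemma is a boundary Harnack estimate. A version for general discrete domains, with an unspecified exponent, is given in [12]. We need the sharp exponent.

**Lemma 1.** *Let $R$ exceed a fixed constant. Let $\psi\ge0$ and $f$ be $R$-harmonic, with $\psi(z_{R/2})>0$. Then for $1\le r\le R/2$,*
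$$\|\psi\|_r\asymp\psi(z_r)\asymp\frac{\lambda(r)}{\lambda(R)}\,\psi(z_{R/2}),\qquad \psi(v_\pm)\asymp\frac{\psi(z_{R/2})}{\lambda(R)},\tag{1}$$
$$\left|\frac{f(v_+)}{\psi(v_+)}-\frac{f(v_-)}{\psi(v_-)}\right|\le CR^{-1/2}\,\frac{\|f\|_R}{\psi(z_{R/2})}.\tag{2}$$

*Proof.* We first compare $\|\psi\|_r$ with $\psi(z_r)$. By the maximum principle, some path on which $\psi\ge\|\psi\|_r$ crosses $B_{2r}\setminus B_r$. A walk from $z_{3r/2}$ has probability at least $c$ of circling counterclockwise inside this annulus until it hits the upper face of $\gamma$. The same holds clockwise for the lower face. Two such trajectories together block the annulus, so one of the two events forces the walk to meet the path. Optional stopping and Harnack's inequality give $\|\psi\|_r\le C\psi(z_r)$. The case of bounded $r$ follows from that of larger $r$ by Harnack's inequality.

Next we need two properties of $\Phi$; see [13] for the tools. The union of $\gamma$ and the positive axis is a chord-arc curve with universal constants. By Ahlfors's theorem it is the image of the real line under a uniformly quasiconformal map $\Psi$ of the plane, with $\Psi((-\infty,0])=\gamma$. The map $u\mapsto\Phi(\Psi(-u^2))$ is a quasiconformal self-map of the half-plane and extends to the plane by reflection. Quasiconformal maps of the plane distort ratios of distances by at most a power. Hence $|\Phi(z)|\asymp\lambda(|z|)$, and for $r'\ge r$ the ratio $\lambda(r')/\lambda(r)$ lies, up to constants, between two positive powers of $r'/r$. Also, Koebe's one-quarter theorem gives $|(\Phi^{-1})'(iy)|\le2|\Phi^{-1}(iy)|/y$. Integrating in $y$ yields $\lambda(R)\ge c\sqrt R$.

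Let $U_i=\{|\Phi|<A^i\}$, and let $R_i$ be the smallest $r$ with $U_i\subset B_r$. Choose the constant $A$ so that $U_{i+1}\supset B_{4R_i}\setminus\gamma$. Let $I$ be the largest index with $R_{I+1}\le R/2$, so that $A^I\asymp\lambda(R)$.

Extend any $R$-harmonic $g$ to the plane by giving each hexagon center the mean of its vertices and interpolating linearly. Let $\tilde g$ be the ordinary harmonic function on $U_i$ with boundary values $g$. We claim that, for $i\le I$,
$$\sup_{U_i}|g-\tilde g|\le\varepsilon_i\sup_{U_{i+1}}|g|,\qquad \varepsilon_i=CR_i^{-\eta/4}.\tag{3}$$
Normalize the supremum on the right to one. Within distance $R_i^{3/4}$ of $\partial U_i$, (3) follows from the Hölder bound on $g$ and Beurling's estimate for Brownian motion. Elsewhere the third derivatives of $\tilde g$ are $O(R_i^{-9/4})$. A step of $Z$ has mean zero and isotropic covariance, so $\tilde g(Z)$ has drift $O(R_i^{-9/4})$ per step, while $g(Z)$ is a martingale. The walk reaches the boundary layer in expected time $O(R_i^2)$, which adds an error $O(R_i^{-1/4})$. Continuity extends the bound from vertices to all points, proving (3). The $\varepsilon_i$ decrease geometrically.

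On the arc $\Phi=A^ie^{i\theta}$, expand $g$ in the functions $\sin k\theta$, and let $b_i(g)$ be the first coefficient. In passing from arc $i$ to arc $i-1$, the $k$-th coefficient of $\tilde g$ is multiplied by exactly $A^{-k}$.

Since $\psi\ge0$, the Poisson formula gives $\tilde\psi\le Cb_i(\psi)$ on $U_{i-1}$. Combine this with (3) and the first paragraph. For $i$ above a fixed constant $i_0$ we obtain
$$b_i(\psi)\asymp\sup_{U_{i+1}}\psi\asymp\psi(z_{R_i}),\qquad b_{i-1}(\psi)=A^{-1}b_i(\psi)\,(1+O(\varepsilon_i)).$$
The product of the error factors is bounded above and below. This proves (1), the bounded scales being covered by Harnack's inequality.

Now let $g_i$ be $f$ minus the multiple of $\psi$ that makes $b_i(g_i)=0$. Put
$$Q_i=A^{-2i}\|g_i\|_{L^2(\text{arc }i,\,d\theta)},\qquad M_i=A^{-2i}\sup_{U_{i+1}}|g_i|.$$
The function $\tilde g_i$ contains only modes $k\ge2$. By (3), $b_{i-1}(g_i)=O(\varepsilon_iA^{2i}M_i)$, so $g_{i-1}-g_i$ has the same bound on $U_i$. It follows that
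$$Q_{i-1}\le Q_i+C\varepsilon_iM_i,\qquad M_{i-2}\le C(Q_i+\varepsilon_iM_i+\varepsilon_{i-1}M_{i-1}).$$
The starting values $Q_I,M_I,M_{I-1}$ are at most $CA^{-2I}\|f\|_R$. Therefore $M=\max_{i_0\le i\le I}M_i$ satisfies
$$M\le CA^{-2I}\|f\|_R+CM\sum_{i\ge i_0}\varepsilon_i .$$
For a large fixed $i_0$ the last term is at most $M/2$, so $|g_{i_0}(v_\pm)|\le C\lambda(R)^{-2}\|f\|_R$. Replacing $f$ by $g_{i_0}$ leaves the left side of (2) unchanged. Dividing by $\psi(v_\pm)$, and using (1) and $\lambda(R)\ge c\sqrt R$, gives (2). If $I\le i_0+2$, then $R$ is bounded and (2) follows directly from (1). ∎

We can now define the ratio of the currents at the tip and bound its dependence on the past. Fix $\alpha=4/7$.

**Lemma 2.** *There is a number $\rho(\omega)\asymp1$ such that every $\psi$ as in Lemma 1 satisfies $\psi(v_+)/\psi(v_-)=\rho(\omega)e^{O(R^{-1/2})}$. Moreover,*
$$|\log\rho(\omega)-\log\rho(\omega')|\le C\sum_j j^{-1/2}(\Delta_j/j)^\alpha .$$

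*Proof.* Apply (2) at radius $R/2$ to two nonnegative functions and use (1). Their ratios at $v_\pm$ agree up to a factor $e^{O(R^{-1/2})}$. Let $\psi_R(z)$ be the probability that the walk from $z$ reaches $\{x\ge R\}$ before $\gamma$. Then $\rho=\lim_R\psi_R(v_+)/\psi_R(v_-)$ exists and has the first property.

Suppose that $\omega,\omega'$ share their last $j$ signs, and that their partial sums differ by at most $\Delta$ everywhere, with $\Delta\ge1$. We claim
$$|\log\rho(\omega)-\log\rho(\omega')|\le Cj^{-1/2}(\Delta/j)^\alpha.\tag{4}$$
The cracks $\gamma,\gamma'$ coincide in $B_{j/3}$, so (4) is already known if $\Delta\ge cj$. Assume $\Delta<cj$.

Let $\psi_R^0$ be the probability of reaching $\{x\ge R\}$ before $\gamma\cup\gamma'$, and put $f=\psi_R-\psi^0_R\ge0$. Then $f(z)$ is the expectation of $\psi_R$ at the point where the walk hits $\gamma'$, on the event that this happens before it reaches $\gamma$ or $\{x\ge R\}$.

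A point $y\in\gamma'\cap(B_{2r}\setminus B_r)$ lies within $C\Delta$ of $\gamma$. Near $y$, each side of $\gamma$ is contained in a wedge of opening $5\pi/3$ whose apex is within $C\Delta$ of $y$. In this wedge, Brownian motion multiplies its distance from the apex by $K$ with probability at most $CK^{-3/5}$. Since $\alpha<3/5$, for a large fixed $K$ the walk does so with probability at most $K^{-\alpha}$ at all large scales. Iterating and using (1) gives
$$\psi_R(y)\le C(\Delta/r)^\alpha\,\lambda(\min(r,R))/\lambda(R).$$
Again by (1), a walk from $B_{j/6}$ leaves $B_r$ before hitting $\gamma$ with probability at most $C\lambda(j)/\lambda(\min(r,R))$. Summing over $r=j/3,\,2j/3,\,4j/3,\dots$, we find
$$\|f\|_{j/6}\le C(\Delta/j)^\alpha\lambda(j)/\lambda(R)\le C(\Delta/j)^\alpha\,\psi_R(z_{j/12}).$$

By (1), $f/\psi_R\le1/2$ at $v_\pm$ if $c$ is small. By (2), these two values differ by at most $Cj^{-1/2}(\Delta/j)^\alpha$. So the logarithmic ratios of $\psi_R^0$ and $\psi_R$ at $v_\pm$ differ by at most a constant times this amount. The same holds for $\gamma'$ with the same $\psi_R^0$. Letting $R\to\infty$ proves (4).

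For general $\omega,\omega'$, let $\omega^{(j)}$ be $\omega$ with its last $j$ signs replaced by those of $\omega'$. Then $\omega^{(j)}$ and $\omega^{(2j)}$ satisfy (4) with $\Delta=2\Delta_{2j}$. Passing from $\omega$ to $\omega^{(1)}$ costs at most $C\Delta_1^\alpha$. Summing over $j$ completes the proof. ∎

Let $G$ be the distribution function of $\log(\xi/\xi')$ for two independent thresholds. It is Lipschitz, and $0<G<1$. The tip of the semi-infinite crack chooses $+$ with probability $p(\omega)=G(\log\rho(\omega))$. Lemma 2 and reflection symmetry give
$$c\le p\le1-c,\qquad p(-\omega)=1-p(\omega),\qquad |p(\omega)-p(\omega')|\le C\sum_jj^{-1/2}(\Delta_j/j)^\alpha.\tag{5}$$
The signs $X_1,X_2,\dots$ thus form a chain with infinite memory. We write $P_\omega$ for its law and $S_n=X_1+\dots+X_n$.

The effect of signs older than $n$ is $O(n^{-1/2})$, which is the borderline in the theory of such chains. The stationary law is unique if these effects are square summable [14], if they are $o(n^{-1/2})$ [15], or if they are of order $n^{-1/2}$ with a small enough constant [16]. Uniqueness can fail when they are only summable to a power larger than two [17]. The invariance principle of [18] and the concentration bounds of [19] also need faster decay or a smallness condition.

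We have no control of the constant in (5). We use instead that (5) depends on the past through its shape, so that two nearly straight pasts act in nearly the same way. Call a function of $n$ signs *Lipschitz* if changing one sign changes it by at most one.

**Theorem 2.** *Let $p$ satisfy (5) with any constants and any $\alpha\in(1/2,1]$. Then the chain has a unique stationary law $\mu$.*

*(i) Let $Y_1,\dots,Y_n$ be signs adapted to some filtration. Suppose that, for some past $\omega$, the conditional probability of $Y_t=+$ is within a deterministic $e_t$ of $p(\omega Y_1\cdots Y_{t-1})$. Then every Lipschitz $F$ satisfies*
$$P\Big(|F(Y)-\mu(F)|>C\sqrt n+C\sum_te_t+u\Big)\le2e^{-cu^2/n}.$$

*(ii) Under $\mu$, the process $n^{-1/2}S_{\lfloor nt\rfloor}$ converges to Brownian motion with variance $\sigma^2>0$.*

The proof takes three lemmas and two elementary observations. First, after $\omega$ and $\omega'$ have been followed by the same $t$ signs, their values of $p$ differ by at most
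$$a_t=C\sum_{j>t}j^{-1/2}(\Delta_j/j)^\alpha\le C(t+1)^{-1/2}.\tag{6}$$
Second, suppose two laws of a block of signs have conditional probabilities in $[c,1-c]$ that differ by at most $a_t$ at step $t$. Conditioning step by step shows that their likelihood ratio $\Lambda$ satisfies $\mathbb E\Lambda^2\le\exp(C\sum a_t^2)$. By Cauchy–Schwarz and truncation of $\Lambda$,
$$d_{TV}\le C\Big(\sum a_t^2\Big)^{1/2},\qquad d_{TV}\le1-\frac1{4\mathbb E\Lambda^2},\qquad P'(E)\le\big(\mathbb E\Lambda^2\,P(E)\big)^{1/2}\tag{7}$$
for every event $E$.

Given $m,\varepsilon,K,n$, call a past *straight* if $|s_i-mi|\le\varepsilon i$ for all $K\le i\le n$. The next lemma adapts the block coupling of [15,16] by starting it only from straight pasts.

**Lemma 3.** *Consider two chains with arbitrary, possibly random, initial pasts. Let $\beta$ be the sum over the two chains of the probability that the past at time $t$ is not straight, averaged over $0\le t<n$. Let $w\le n$ be a power of two, large in terms of $K/\varepsilon$. Then there are a coupling and a deterministic time $t<n$ at which the last $w$ signs of the chains agree with probability at least*
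$$1-\beta-C\big(\varepsilon^\alpha+\sqrt{w/n}\big).$$
*The constant $C$ does not depend on $m,\varepsilon,K$.*

*Proof.* When no attempt is running and both pasts are straight, start an *attempt*. It consists of blocks of lengths $1,1,2,4,\dots,w/2$, followed by blocks of length $w$. Couple each block maximally, and end the attempt after the first block on which the chains differ. When no attempt is running and some past is not straight, take one independent step. Each chain keeps its own law.

The *age* of an attempt is the number of steps in its successful blocks so far. By (6) and (7), every block succeeds with probability at least $c$. Put $u_0=K/\varepsilon$. At the start of an attempt, $\Delta_j\le2\varepsilon j$ for $u_0\le j\le n$. So a block that begins at age at least $u_0$ fails with probability at most
$$H=C\big(\varepsilon^\alpha+\sqrt{w/n}\big).$$
We may assume $H\le1/4$, since otherwise the statement is trivial.

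Let $\mathcal A_u$ be the expected number of attempts that start before time $n$ and reach age $u$. For dyadic $u\in[u_0,w]$ we have $\mathcal A_u\le(4/3)^{\log_2(w/u)}\mathcal A_w$. For $u<u_0$ we have $\mathcal A_u\le C(u_0)\sqrt w\,\mathcal A_w$. For large $w$, the expected time spent in the initial blocks and in failed blocks of length $w$ is therefore at most $4w\mathcal A_w$.

Every attempt that reaches age $w$, except possibly the last, ends with a failed block of length $w$ before time $n$. Hence $\mathcal A_w\le1+Hn/w$. The independent steps take expected time at most $\beta n$. At all remaining times the last $w$ signs agree. The average probability of disagreement is thus at most $\beta+4w/n+4H$, and some $t$ does at least this well. ∎

We next exclude a spontaneous tilt.

**Lemma 4.** *For each $\varepsilon>0$ there is $c_\varepsilon>0$ such that $\sup_\omega P_\omega(|S_i|>\varepsilon i)\le2e^{-c_\varepsilon i}$ for all large $i$.*

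*Proof.* Suppose that some ergodic stationary law $\nu$ has mean sign $m>0$. We first show that, uniformly in $\omega$,
$$P_\omega(S_i>0\text{ for }1\le i\le n)\ge cn^{-1/2}.\tag{8}$$

A *stage of size $w$* is a measure $\Pi\le P_\omega$ on words of some length $T\ge w$ with two properties:

- On its support, $S_1,\dots,S_T>0$ and $S_T\ge mw$.
- After normalization, the law of the last $w$ signs has density at most 2 with respect to $\nu$.

For any $w$, take $2w$ plus signs followed by $w$ signs with law $\nu$, and multiply by $c^{3w}$. This is a stage. We show that, for large $w$, a stage of size $w$ yields one of size $4w$ with at least half the mass. This proves (8).

Choose $\varepsilon$ small and $n=Dw$, with $D\ge4$ fixed, so that the error term of Lemma 3 for windows of length $4w$ is at most $1/8$. Continue the chain from the normalized $\Pi$ for $2n$ steps. Compare it with a chain that has the same last $w$ signs and whose earlier past is drawn from $\nu$ conditioned on them. By (6), $\sum_{t<2n}a_t^2\le C\log(2D+1)$. By (7) and Jensen's inequality, every event $E$ in the $2n$ new signs has probability at most $C(D)\,\nu(E)^{1/2}$.

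The ergodic theorem for $\nu$ now has two consequences. First, for $K$ large, Lemma 3 applies on the interval $[n,2n)$ to this chain and a stationary copy of $\nu$, with $\beta\le1/8$. It gives a time $t\in[n,2n)$ at which their last $4w$ signs agree with probability at least $3/4$. Second, for $w$ large, with probability at least $3/4$,
$$\max_{i\le2n}|S_{T+i}-S_T-mi|\le mw/2 .$$

Restrict to the intersection of these two events, retain the first $T+t$ signs, and multiply by the mass $|\Pi|$. The resulting measure is at most $P_\omega$ and has mass at least $|\Pi|/2$. Its last $4w$ signs have law at most $|\Pi|\nu$. On its support $S$ stays positive and $S_{T+t}\ge4mw$. It is therefore a stage of size $4w$.

Now consider the reflection of $\nu$, which is stationary and has mean $-m$. Under this law $S_t\to+\infty$ as $t\to-\infty$, so strict running minima exist. By stationarity, time 0 is one with positive probability. By (8), time 0 is then the strict minimum of $S$ on $(-\infty,n]$ with probability at least $cn^{-1/2}$. But two times less than $n$ apart cannot both have this property, so its probability is at most $1/n$. This is a contradiction. By symmetry, every ergodic stationary law has mean zero.

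It follows that $\sup_\omega E_\omega|S_n|/n\to0$. Otherwise $E_{\omega^k}|S_{n_k}|\ge\varepsilon' n_k$ along some sequence. Since $p$ is continuous, the time-averaged laws of the past have a stationary subsequential limit. Under this limit $\mathbb E|s_K|\ge\varepsilon'K$ for every $K$, contradicting the ergodic theorem.

Finally, choose $k$ with $\sup_\omega E_\omega|S_k|\le\varepsilon k/4$, and apply Azuma's inequality to the sums over successive blocks of length $k$. ∎

The third lemma bounds the total effect of one decision on the whole later crack.

**Lemma 5.** *There is $\chi<\infty$ such that, for every $\omega$ and every Lipschitz $F$ of any number of signs,*
$$|E_\omega[F\mid X_1=+]-E_\omega[F\mid X_1=-]|\le\chi .$$

*Proof.* Fix $n_0$. Let $V$ be the supremum of $|E_\omega F-E_{\omega'}F|$ over Lipschitz functions of at most $n_0$ signs and over pasts that differ only in their last $k$ signs. It suffices to bound $V$ independently of $n_0$ for one $k$.

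For any two pasts, divide the future into windows of length $k$. Replace the transition probabilities of one past by those of the other, one window at a time. The conditional mean of $F$ varies by at most $V+k$ with the contents of one window. Hence, by (7),
$$|E_\omega F-E_{\omega'}F|\le(V+k)\sum_{i\ge0}\min(1,C\sqrt k\,a_{ik}).\tag{9}$$
By (6), the terms with $i\ge1$ sum to at most $C\Sigma$, where
$$\Sigma=\sum_{j>k}(j/k)^{1/2}(\Delta_j/j)^\alpha .$$
The term $i=0$ has the same bound if the last $k$ signs agree.

Now let the two pasts differ only in their last $k$ signs, and put $n=Dk$. Run the chains independently for $n$ steps, then apply Lemma 3 with $m=0$ and $w=k$. At some time $T\in[n,2n)$, their last $k$ signs differ with probability at most $\beta+C(\varepsilon^\alpha+D^{-1/2})$.

The two pasts at time $T$ differ only in their last $3n$ signs. Since $\alpha>1/2$, this gives $\Sigma\le C\sqrt D$ in all cases. Let $\beta'$ be the probability that one of them violates $|s_i|\le\varepsilon i$ for some $K\le i\le T$. Outside that event, and for $k\ge K/\varepsilon$, we have $\Delta_j\le2\varepsilon j$ for $k<j\le T$ and $\Delta_j\le4\varepsilon n+2k$ for $j>T$. Then $\Sigma\le C(\varepsilon^\alpha\sqrt D+D^{1/2-\alpha})$.

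The first $T$ signs change $F$ directly by at most $2n$. Applying (9) at time $T$ gives
$$V\le2n+C(V+k)\big(\beta+\beta'\sqrt D+\varepsilon^\alpha\sqrt D+D^{1/2-\alpha}\big).$$
By Lemma 4, $\beta$ and $\beta'$ tend to zero as $K\to\infty$, uniformly in $k$ and in the pasts. Choose $D$ large, then $\varepsilon$ small, then $K$ large, and finally $k$ a large power of two. The coefficient of $V+k$ is then at most $1/2$, so $V\le4n+k$. ∎

*Proof of Theorem 2.* Telescoping the conditional means of $F$ under $P_\omega$ along any sequence $Y$ gives
$$F(Y)-E_\omega F=\sum_{t\le n}\chi_t\,\big(\mathbf 1_{\{Y_t=+\}}-p(\omega Y_1\cdots Y_{t-1})\big).\tag{10}$$
Here $\chi_t$ is the change in the conditional mean between $Y_t=-$ and $Y_t=+$. It depends only on earlier signs, and $|\chi_t|\le\chi$ by Lemma 5. Taking $Y$ with law $P_{\omega'}$ yields
$$|E_\omega F-E_{\omega'}F|\le\chi\sum_{t<n}a_t\le C\sqrt n.\tag{11}$$

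A stationary law exists by compactness. Applying (11) to time sums of local functions shows that it is unique, hence ergodic and symmetric. Under the assumption of (i), the right side of (10) is a martingale with bounded increments plus a drift of at most $\chi\sum e_t$. Azuma's inequality and (11) prove (i).

For (ii) we use a martingale approximation. Let
$$J_n(\omega)=E_\omega[S_n\mid X_1=+]-E_\omega[S_n\mid X_1=-].$$
Lemma 5, applied to $\frac12\sum\pm X_i$ with arbitrary signs, shows that $J_n$ converges boundedly to a limit $J$. For $F=S_n$, the coefficient $\chi_t$ is $J_{n-t+1}$ evaluated at the current past. By orthogonality of the increments, replacing it by $J$ changes (10) by $o(\sqrt n)$ in $L^2(\mu)$.

For independent pasts with law $\mu$, $\Delta_j/j\to0$ almost surely. So (6), (11) and dominated convergence give $E_\omega S_n=o(\sqrt n)$ in $L^2(\mu)$. Thus $S_n$ is within $o(\sqrt n)$ of a martingale with stationary ergodic increments of variance
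$$\sigma^2=\mu\big(J^2\,p(1-p)\big).$$
The martingale central limit theorem [20] gives the finite-dimensional limits. Tightness follows from $\mu(S_n^4)\le Cn^2$, a consequence of (i).

It remains to show $\sigma>0$. Use (10) with base past $\omega{-}$, and with $Y$ drawn from $P_{\omega+}$. For these two pasts $a_t\le C(t+1)^{-1/2-\alpha}$, which is summable. Letting $n\to\infty$ gives
$$|J(\omega)-2|\le\sum_{t\ge0}a_t\,\mathbb E\,\big|J\big((\omega{-})Y_1\cdots Y_t\big)\big| .$$
Suppose $J=0$ almost surely. By stationarity and $c\le p\le1-c$, almost every $\omega$ then has $J(\omega y)=0$ for all finite words $y$. The inequality would read $2\le0$. Hence $\sigma>0$. ∎

We now return to the finite sample, where the currents also feel the bus bars and the other tip.

**Lemma 6.** *Suppose the right tip faces a choice after crossing $n$ columns, while $n'$ columns remain uncrossed and the bus bars are at distance at least $\delta L/2$. Let $\omega$ be any past that ends with the $n$ signs of this tip. If $n$ and $n'$ exceed a constant, then*
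$$\big|\log|\psi(v_+)/\psi(v_-)|-\log\rho(\omega)\big|\le C(n^{-1/2}+n'^{-1/2}).$$

*Proof.* Unroll the cylinder and put the tip at the origin. Scale $\psi$ so that it increases by $L$ per period. Then $x-\psi$ is periodic and harmonic off the crack. This includes the vertices next to the bus bars, which have two neighbors. Let $\tau$ be the time at which the walk hits the crack. Then
$$\psi(z)=x(z)+E_z[-x(Z_\tau)],$$
where $x(Z_\tau)\le0$ is measured in the copy of the crack that contains our tip.

Take $d=c\min(n,n',\delta L)$. In $B_{3d}$ the sample coincides with the semi-infinite lattice cut by the crack $\omega$. Let $\tau_d$ be the exit time from $B_d$, and split $\psi=u+f$ with
$$u(z)=E_z[-x(Z_\tau);\ \tau_d<\tau],\qquad f(z)=E_z[x(Z_{\tau_d});\ \tau_d<\tau].$$
Both functions are $d$-harmonic, with $u\ge0$ and $|f|\le d+1$.

From $z_{d/2}$, the walk has probability at least $c$ of leaving $B_d$ and then first hitting the crack in $B_{2d}\setminus B_d$. Hence $u(z_{d/2})\ge cd$. Since $x(v_\pm)\ge0$, we also have $\psi/u\ge1$ at $v_\pm$. By (2), these two values of $\psi/u$ differ by at most $Cd^{-1/2}$. Lemma 2 applied to $u$ finishes the proof, as $n\le2L$. ∎

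*Proof of Theorem 1.* Condition on the position and threshold of the first fuse. The other thresholds are independent, with the slanted ones conditioned to exceed that threshold. Outside an event of probability $e^{-cL}$, this changes the law of each by at most $1/L$ in total variation. Since $|h_{x+1}-h_x|\le1$, events of probability $e^{-cL}$ do not affect our claims.

Each step of a tip examines new fuses. We may therefore draw their thresholds from two independent lists, one for each tip. The only exception is the last column, which changes one height by a bounded amount. Let $\mathcal G_n$ be generated by the first fuse, the entire left list, and the entries for the first $n$ steps of the right tip. Whether, when and how the $n$-th right choice is made is determined by $\mathcal G_n$.

Fix a past $\omega$ ending with the sign of the first fuse, and a deterministic sequence $d_n\ge1$. Define auxiliary signs $Y_n$ as follows. They copy the right tip as long as its $n$-th choice is made with at least $d_n$ uncrossed columns and at distance at least $\delta L/2$ from the bus bars. From the first $n$ at which this fails, they follow the *ideal rule*, which compares the ratio of the two listed thresholds with $\rho(\omega Y_1\cdots Y_{n-1})$.

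By Lemma 6, $Y_n$ can differ from the ideal choice only if the logarithm of that ratio is within $C(n^{-1/2}+d_n^{-1/2})$ of $\log\rho$. This holds however long the tip has waited for its turn. Since $G$ is Lipschitz, Theorem 2(i) applies with
$$e_n=C(n^{-1/2}+d_n^{-1/2}).$$
The left tip is treated symmetrically.

For (a), fix a window of steps $(n_1,n_2]$ of length $\ell$, and take $d_n=n_2-n+1$. If the right tip crosses $n_2$ columns and stays away from the bus bars, then $Y$ copies it throughout. The errors $e_n$ in the window sum to at most $C\sqrt\ell$. Theorem 2(i), applied conditionally on $\mathcal G_{n_1}$, bounds the $q$-th moment of the height difference on this event by $C\ell^{q/2}$.

The same estimate with $n_1=0$, summed over $n_2$, shows that a tip comes within $\delta L/2$ of a bus bar with probability at most $e^{-cL}$. A window containing the first fuse is split in two. There are at most $2N$ window positions relative to the first fuse, and summing over them proves (a). Windows starting at the first fuse give the upper bound in (c).

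For (b), fix a small $\kappa>0$ and take $d_n=\kappa N$. Let $\varphi$ be a real function with $|\varphi|\le1$ and Lipschitz constant one. Put $\bar\varphi=\mu(\varphi(S_\ell/\sqrt\ell))$ and
$$F_n=\sum_{x\le n}\Big[\varphi\Big(\frac{Y_{x+1}+\dots+Y_{x+\ell}}{\sqrt\ell}\Big)-\bar\varphi\Big].$$
Changing one sign changes $F_n$ by at most $2\sqrt\ell$. Theorem 2(i) therefore gives $\mathbb E|F_n|\le C_\kappa\sqrt{\ell N}=o(N)$ for $n\le N$. Using this on a grid of spacing $\kappa N$, we obtain
$$\mathbb E\max_{n\le N}|F_n|\le2\kappa N+o(N).$$

Apart from at most $\kappa N+O(\ell)$ exceptions, the windows of the actual profile form an initial range of the windows of the right or left auxiliary sequence. By Theorem 2(ii), $\bar\varphi\to\mathbb E\varphi(\sigma\mathcal N)$. Letting $\kappa\to0$ proves convergence of the histogram. Part (a) for larger $q$ gives uniform integrability, and hence convergence of all moments.

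Finally, (b) implies that, for some fixed $\kappa>0$, $C_2(\ell)\ge\sigma\sqrt\ell/2$ at $\ell=\lfloor\kappa L\rfloor$ for all large $L$. Since $(N-\ell)C_2(\ell)^2\le4NW^2$, the lower bound in (c) follows. ∎

To summarize, the directed crack has $\zeta=\zeta_{loc}=1/2$ exactly, with neither multiscaling nor anomalous scaling at large scales. Under the growth rule above, a fitted value such as 0.46 can only be a finite size effect. The currents determine the amplitude $\sigma$, which we have not evaluated, but they do not change the exponent at any strength of disorder. This proves, for one lattice model, the conclusion drawn from simulations in [6] that a directed tip cannot produce the larger roughness observed in the RFM. Our argument does not cover the connected crack or the full RFM, where branches and overhangs have unbounded size, and their exponents remain open.
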